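\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\DeclarePairedDelimiter\abs{\lvert}{\rvert}
\DeclarePairedDelimiter\norm{\lVert}{\rVert}
\newcommand{\normB}[1]{\norm{#1}_{\dot{\mathcal{B}}}}
\newcommand{\normH}[2]{\norm{#2}_{\dot{H}_{#1}}}
\newcommand{\normN}[1]{\norm{#1}_{L_\infty}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\J}{\mathcal{J}}

\begin{document}
\title{A short proof of the Borodin--Okounkov type identity for the Bessel operator}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Gorbunov's exact formula for Fredholm determinants of truncated Bessel operators, together with his estimate of the remainder. The formula, including its constant factor, comes from one computation of a logarithmic derivative. The required trace norm estimate comes from the recurrence relations for Bessel functions. No Szeg\H{o} type theorem is used, and the symbol needs two derivatives instead of three. As in Gorbunov's work, a rate of convergence in the Central Limit Theorem for the Bessel point process follows.
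\end{abstract}

\section{Introduction}
Fix $\nu>-1$ and put $j_\mu(z)=\sqrt z\,J_\mu(z)$, where $J_\mu$ is the Bessel function. The Hankel transform $H_\nu$, with kernel $j_\nu(xt)$, is a self-adjoint unitary operator on $L_2(\R_+)$. We identify a bounded function $f$ with the operator of multiplication by $f$ and define the Bessel operator $B_f=H_\nu fH_\nu$. Thus $B_{e^f}=e^{B_f}$. If $f$ is also integrable, then $B_f$ has the kernel
\[
B_f(x,y)=\int_0^\infty j_\nu(xt)j_\nu(yt)f(t)\,dt .
\]

The projection $B_{\chi_{[0,1]}}$ defines the determinantal point process with the Bessel kernel \cite{TWB}. The determinants $\det(\chi_{[0,R]}B_{e^b}\chi_{[0,R]})$ are the exponential moments of its additive functionals $S_b^R=\sum_x b(x/R)$, where $x$ runs over the random configuration. Their asymptotics as $R\to\infty$ was found by Basor \cite{Basor} and, for more general symbols, by Basor and Ehrhardt \cite{BE}.

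For Toeplitz determinants, the remainder in the corresponding asymptotic formula is itself a Fredholm determinant. This is the identity of Geronimo and Case \cite{GC} and of Borodin and Okounkov \cite{BO}; operator proofs are given in \cite{BW,Bott}. Basor and Chen \cite{BC} carried it over to Wiener--Hopf operators, and Basor, Ehrhardt and Widom \cite{BEW} to Bessel operators with $\nu=\pm1/2$. Gorbunov \cite{G} obtained the identity for all $\nu>-1$ and estimated the remainder. His theorem is the subject of this paper.

The proof in \cite{G} uses a Helton--Howe type formula and an extension of the Jacobi--Dodgson identity to establish the result up to a factor independent of $R$. That factor is then taken from the main theorem of \cite{BE}. The analytic core is a trace norm bound, for which five kernels arising from the asymptotic expansion of $J_\nu$ are estimated separately. In later work on the confluent hypergeometric kernel \cite{G2}, Gorbunov computes the analogous factor directly on a dense class of symbols and extends the formula by continuity.

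Here the identity and its constant are obtained together, for each fixed $R$, with no approximation of the symbol. The trace norm bound is read off from two exact formulae. We use only textbook facts about trace ideals and Bessel functions, stated in Sections~\ref{s:trace} and~\ref{s:bessel}.

Several ideas are borrowed. The comparison of $B_f$ with a Wiener--Hopf operator on a half-line, and the use of superpositions of rank one operators for this purpose, come from \cite{BE,G}. Differentiating the determinant of a product of exponentials in a parameter is a known route to the Helton--Howe--Pincus formula and to Szeg\H{o} theorems; see Ehrhardt \cite{E1,E2} and, recently, Klich and Rajagopal \cite{KR}. Recovering a kernel from its derivative $\partial_x+\partial_y$ is the device Tracy and Widom \cite{TWA} used for the Airy kernel.

\section{Statement of the result}
Symbols are complex-valued, and a symbol given on $\R_+$ is extended to $\R$ as an even function. The letter $C$ denotes constants depending only on $\nu$. Put
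\[
\hat f(\lambda)=\frac1{2\pi}\int_\R e^{-i\lambda t}f(t)\,dt,\qquad
\mathcal Ff=\sqrt{2\pi}\hat f,\qquad V_f=\mathcal Ff\mathcal F^{-1}.
\]
The Wiener--Hopf operator is $W_f=\chi_{\R_+}V_f\chi_{\R_+}$; its kernel is $\hat f(x-y)$. The determinant of an operator of the form $\chi_\Delta A\chi_\Delta$ is always taken in $L_2(\Delta)$.

Let $\mathcal A$ be the space of $f\in L_1(\R_+)$ such that
\[
\norm f_*=\norm{f'}_{L_2(\R_+)}+\norm{tf''(t)}_{L_2(\R_+)}<\infty ,
\]
where the derivatives are taken on $(0,\infty)$. Such an $f$ is uniformly continuous and integrable, so it is bounded and tends to zero at infinity. Hence its even extension lies in the Sobolev space $H_1(\R)$, and both $\hat f$ and $\lambda\hat f(\lambda)^2$ are integrable. We define bounded functions $f_\pm$ by $\widehat{f_\pm}=\chi_{\R_\pm}\hat f$. Then $f=f_++f_-$ and $f_-(t)=f_+(-t)$.

The space $\mathcal B$ of \cite{G} consists of those $b\in L_1(\R_+)\cap L_2(\R_+)$ for which $tb(t)$ is bounded and
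\[
\normB b=\normH1b+\normH3b+\normH2{tb(t)}+\normH3{t^2b(t)}<\infty,
\]
where $\normH pf=(2\pi)^{-1/2}\norm{f^{(p)}}_{L_2(\R_+)}$. (Defining these seminorms through $\hat f$ can only make the space smaller.) Since $tb''=(tb)''-2b'$, we have $\mathcal B\subset\mathcal A$ and
\begin{equation}\label{e:L}
(1+\normN{tb'})\norm b_*\le CL(b),\qquad
L(b)=(1+\normN{tb'}^2+\normB b^2)\normB b .
\end{equation}

\begin{theorem}\label{t:main}
Let $b\in\mathcal A$ and $R>0$. Then
\begin{equation}\label{e:main}
\det(\chi_{[0,R]}B_{e^b}\chi_{[0,R]})
=\exp\Bigl(R\hat b(0)-\frac\nu2b(0)+\frac12\int_0^\infty \lambda\hat b(\lambda)^2d\lambda\Bigr)Q_R(b),
\end{equation}
where
\[
Q_R(b)=\det(\chi_{[R,\infty)}W_{e^{b_-}}B_{e^{-b}}W_{e^{b_+}}\chi_{[R,\infty)}),
\]
and both operators under the determinant sign are trace class perturbations of the identity. Moreover,
\begin{equation}\label{e:speed}
\abs{Q_R(b)-1}\le\varepsilon e^{\varepsilon},\qquad
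\varepsilon=\frac{Ce^{4\normN{b_+}}}{\sqrt R}(1+\normN{tb'})\norm b_* .
\end{equation}
In particular, for $b\in\mathcal B$ one may take $\varepsilon=Ce^{4\normN{b_+}}L(b)/\sqrt R$.
\end{theorem}

For $b\in\mathcal B$ this gives \cite[Theorem~2.1]{G} in full. For completeness we also deduce its probabilistic consequence, \cite[Theorem~2.2]{G}.

\begin{theorem}\label{t:KS}
Let $b\in\mathcal B$ be real and let $\int_0^\infty\lambda\hat b(\lambda)^2d\lambda=1$. For $R>1$, the Kolmogorov--Smirnov distance between the law of $S_b^R-\E S_b^R$ and the standard Gaussian law is at most $C_b/\ln R$. The constant $C_b$ depends only on $\nu$, $\normN{b_+}$ and $L(b)$.\footnote{$L(b)$ is finite on $\mathcal B$. Indeed, $t^2b'''=(t^2b)'''-6tb''-6b'\in L_2$, so Taylor's formula gives $\abs{b'(t)}\le\abs{b(t+1)}+\abs{b(t-1)}+\norm{b'''}_{L_2[t-1,t+1]}=O(1/t)$ as $t\to\infty$.}
\end{theorem}

\section{Structure of the paper}
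Theorem~\ref{t:main} follows from three lemmata. The first concerns an arbitrary bounded operator $A$ on an orthogonal sum $\mathcal H_1\oplus\mathcal H_2$ of separable Hilbert spaces. We write $A_{ik}\colon\mathcal H_k\to\mathcal H_i$ for its blocks, and $\J_1$, $\J_2$ for the trace class and the Hilbert--Schmidt class.

\begin{lemma}\label{l:det}
Suppose that $A_{11}\in\J_1$, that $A_{12},A_{21}\in\J_2$, and that $A_{22}=X+Y+K$ with $X,Y$ bounded and $K,[Y,X]\in\J_1$. Then $(e^A)_{11}-I$ and $e^Y(e^{-A})_{22}e^X-I$ belong to $\J_1$, and
\[
\det (e^A)_{11}=\exp\Bigl(\tr A_{11}+\tr K+\frac12\tr[Y,X]\Bigr)\det\bigl(e^Y(e^{-A})_{22}e^X\bigr).
\]
\end{lemma}

In finite dimensions this is Jacobi's identity for complementary minors. We apply it to $A=B_b$ on $L_2[0,R]\oplus L_2[R,\infty)$, with $X$ and $Y$ the compressions of $W_{b_+}$ and $W_{b_-}$ to the second summand. The other two lemmata deal with $K$ and $A_{11}$.

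\begin{lemma}\label{l:diff}
For $f\in\mathcal A$ and $R>0$ we have
\[
\norm{\chi_{[R,\infty)}(B_f-W_f)\chi_{[R,\infty)}}_{\J_1}\le\frac{C\norm f_*}{\sqrt R}.
\]
\end{lemma}

\begin{lemma}\label{l:mean}
For $b\in\mathcal A$ and $R>0$ the operators $\chi_{[0,R]}B_b$ and $B_b\chi_{[0,R]}$ belong to $\J_2$. The operator $\chi_{[0,R]}B_b\chi_{[0,R]}$ belongs to $\J_1$, and its trace $\tau(R)$ satisfies
\[
\abs*{\tau(R)-R\hat b(0)+\frac\nu2b(0)}\le\frac{C\norm b_*}{\sqrt R}.
\]
\end{lemma}

Lemma~\ref{l:diff} strengthens \cite[Lemma~3.4]{G}. Lemma~\ref{l:mean} is essentially known \cite{BE}, \cite[Section~8]{G}; our proof of it ends with the same integration by parts as the one in \cite{G}.

Lemma~\ref{l:det} is proved in Section~\ref{s:trace}, and Lemmata~\ref{l:diff} and~\ref{l:mean} in Section~\ref{s:bessel}. The theorems are deduced in Section~\ref{s:proof}.

\section{Trace class operators and proof of Lemma~\ref{l:det}}\label{s:trace}
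We use the following standard facts; see \cite{GK,Simon}. We have $\tr ST=\tr TS$ if one factor is in $\J_1$ and the other is bounded, or if both are in $\J_2$. In the latter case, for integral operators, $\tr ST=\iint S(x,t)T(t,x)\,dt\,dx$. For $T\in\J_1$,
\begin{equation}\label{e:detbound}
\abs{\det(I+T)-1}\le\norm T_{\J_1}\exp\norm T_{\J_1}.
\end{equation}
If $F(z)-I$ is an entire $\J_1$-valued function, then $\det F$ is entire, and $(\ln\det F)'=\tr F^{-1}F'$ wherever $F$ is invertible. Finally, kernels depending measurably on a parameter satisfy the triangle inequality
\begin{equation}\label{e:triangle}
\norm[\Big]{\int k_s\,ds}_{\J_1}\le\int\norm{k_s}_{\J_1}ds .
\end{equation}
The integral on the left may be taken pointwise, as one sees by pairing it with finite rank contractions.

\begin{proof}[Proof of Lemma~\ref{l:det}]
Put $M=e^{zA}$ and $N=e^{-zA}$ for complex $z$. We use the formula
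\[
e^{-zS}Te^{zS}-T=\int_0^ze^{-wS}[T,S]e^{wS}dw
\]
twice. First take $S=A$ and let $T$ be the projection onto $\mathcal H_1$. Then $[T,A]\in\J_2$, so $[T,e^{zA}]$ is an entire $\J_2$-valued function, and hence so are $M_{12}$ and $N_{12}$. Next take $S=Y$ and $T=X$. We find that $Z=e^{-zY}Xe^{zY}-X$ is an entire $\J_1$-valued function with $\tr Z=-z\tr[Y,X]$.

Let $G=e^{zX}e^{zY}N_{22}$. From $M'=MA$ and $N'=-AN$ we get
\begin{align*}
M_{11}'&=M_{11}A_{11}+M_{12}A_{21},\\
G'&=e^{zX}e^{zY}\bigl((e^{-zY}Xe^{zY}+Y-A_{22})N_{22}-A_{21}N_{12}\bigr)\\
&=e^{zX}e^{zY}\bigl((Z-K)N_{22}-A_{21}N_{12}\bigr).
\end{align*}
Both derivatives are entire $\J_1$-valued functions. Hence so are $M_{11}-I$ and $G-I$, which vanish at $z=0$. For small $z$ the blocks $M_{11}$ and $N_{22}$ are invertible, and
\begin{align*}
(\ln\det M_{11})'&=\tr A_{11}+\tr(M_{11}^{-1}M_{12}A_{21}),\\
(\ln\det G)'&=\tr(Z-K)-\tr(N_{12}N_{22}^{-1}A_{21}).
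\end{align*}
The relation $(MN)_{12}=0$ says that $M_{11}^{-1}M_{12}=-N_{12}N_{22}^{-1}$. The two logarithmic derivatives therefore differ by $\tr A_{11}+\tr K+z\tr[Y,X]$, and
\[
\det M_{11}=\exp\Bigl(z\tr A_{11}+z\tr K+\frac{z^2}2\tr[Y,X]\Bigr)\det G
\]
for small $z$. Both sides are entire, so this also holds at $z=1$. It remains to note that $e^Y(e^{-A})_{22}e^X=e^{-X}G(1)e^X$.
\end{proof}

\section{Proof of Lemmata~\ref{l:diff} and~\ref{l:mean}}\label{s:bessel}
For $\mu>-1$ we have the classical relations \cite{Watson}
\begin{gather}
j_\mu'=\frac{2\mu+1}{2z}j_\mu-j_{\mu+1},\qquad
j_{\mu+1}'=j_\mu-\frac{2\mu+1}{2z}j_{\mu+1},\label{e:rec}\\
j_\mu+j_{\mu+2}=\frac{2\mu+2}{z}j_{\mu+1},\label{e:three}\\
j_\mu(z)=\begin{cases}O(z^{\mu+1/2}),&z\to0,\\
\sqrt{2/\pi}\,\cos(z-\frac{\pi\mu}2-\frac\pi4)+O(1/z),&z\to\infty.\end{cases}\label{e:asymp}
\end{gather}
We also need the integral $\int_0^\infty J_\nu(z)J_{\nu+1}(z)\,dz=1/2$ \cite[6.512.3]{GR}. By \eqref{e:asymp},
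\begin{equation}\label{e:dom}
j_\nu(z)^2+j_{\nu+1}(z)^2\le C(1+z^{-\gamma}),\qquad\gamma=\max(0,-2\nu-1)<1 .
\end{equation}

For $x,y,t>0$ put
\[
p_\mu=j_\mu(xt)j_\mu(yt),\qquad q_\mu=j_\mu(xt)j_{\mu+1}(yt)+j_{\mu+1}(xt)j_\mu(yt).
\]
The product rule and \eqref{e:rec} give
\begin{align}
(\partial_x+\partial_y)(p_\mu+p_{\mu+1})&=\frac{2\mu+1}2\Bigl(\frac1x+\frac1y\Bigr)(p_\mu-p_{\mu+1}),\label{e:a}\\
\partial_tq_\mu&=(x+y)(p_\mu-p_{\mu+1}),\label{e:b}\\
\partial_t(p_\mu-p_{\mu+1})&=\frac{2\mu+1}t(p_\mu+p_{\mu+1})-(x+y)q_\mu.\label{e:c}
\end{align}
These identities suggest comparing $B_f$ with the Bessel operator of order $\nu+1$. For $f\in L_1\cap L_\infty$ the difference of the two has the kernel
\[
D_f(x,y)=\int_0^\infty(p_\nu-p_{\nu+1})f(t)\,dt .
\]

\begin{proof}[Proof of Lemma~\ref{l:diff}]
\textbf{Step 1. Reduction to $D_f$.} In this step we only assume that $f\in L_1\cap L_\infty$. By \eqref{e:asymp}, the value of $p_\nu+p_{\nu+1}$ at $(x+s,y+s)$ tends to $\frac2\pi\cos((x-y)t)$ as $s\to\infty$. Integrate \eqref{e:a}, with $\mu=\nu$, along the segment from $(x,y)$ to $(x+T,y+T)$, and then against $f(t)\,dt$. Let $T\to\infty$, using dominated convergence and \eqref{e:dom}. Since $\int(p_\nu+p_{\nu+1})f\,dt=2B_f-D_f$, we obtain
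\begin{multline}\label{e:shift}
B_f(x,y)-\hat f(x-y)=\frac12D_f(x,y)\\
-\frac{2\nu+1}4\int_0^\infty\Bigl(\frac1{x+s}+\frac1{y+s}\Bigr)D_f(x+s,y+s)\,ds .
\end{multline}
Write $\norm k_r$ for the trace norm of the operator with kernel $k$ on $L_2[r,\infty)$. On $L_2[R,\infty)$, multiplication by $1/(x+s)$ has norm $1/(R+s)$, and the kernel $D_f(x+s,y+s)$ has trace norm $\norm{D_f}_{R+s}$. By \eqref{e:triangle},
\begin{equation}\label{e:reduce}
\norm{B_f-W_f}_R\le\frac12\norm{D_f}_R+\frac{\abs{2\nu+1}}2\int_R^\infty\norm{D_f}_r\frac{dr}r .
\end{equation}
So it suffices to prove that $\norm{D_f}_r\le C\norm f_*/\sqrt r$ for $f\in\mathcal A$.

\textbf{Step 2. A formula for $D_f$.} By \eqref{e:three}, $q_\nu+q_{\nu+1}=\frac{2\nu+2}{t}\frac{x+y}{xy}p_{\nu+1}$. Expressing $q_{\nu+1}$ from \eqref{e:c}, we get
\[
\frac{q_\nu}{x+y}=\frac ut+\partial_tv,
\]
where
\[
u=(2\nu+2)\frac{p_{\nu+1}}{xy}-(2\nu+3)\frac{p_{\nu+1}+p_{\nu+2}}{(x+y)^2},\qquad
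v=\frac{p_{\nu+1}-p_{\nu+2}}{(x+y)^2}.
\]
Now use \eqref{e:b} and integrate by parts twice:
\begin{equation}\label{e:D}
D_f(x,y)=-\int_0^\infty f'(t)\frac{q_\nu}{x+y}\,dt=\int_0^\infty\Bigl(f''(t)\,v-\frac{f'(t)}t\,u\Bigr)dt .
\end{equation}
Let us check that the boundary terms $fq_\nu$ and $f'v$ vanish. We have $\int_t^\infty\abs{f''}\le\norm f_*/\sqrt t$ and $f'\in L_2$, whence $\abs{f'(t)}\le\norm f_*/\sqrt t$. At infinity, $f$ and $f'$ tend to zero while $q_\nu$ and $v$ are bounded. At zero, both products are $O(t^{2\nu+2})$.

\textbf{Step 3. The estimate.} Only the positive orders $\mu=\nu+1$ and $\mu=\nu+2$ occur in $u$ and $v$. For these, $j_\mu(z)^2/z^2$ is integrable at zero, so the rank one kernel $p_\mu/(xy)$ satisfies
\[
\norm[\Big]{\frac{p_\mu}{xy}}_r=\int_r^\infty\frac{j_\mu(xt)^2}{x^2}\,dx
=t\int_{rt}^\infty\frac{j_\mu(z)^2}{z^2}\,dz\le\frac{Ct}{1+rt}.
\]
The kernel $p_\mu/(x+y)^2=\int_0^\infty\lambda e^{-\lambda x}e^{-\lambda y}p_\mu\,d\lambda$ is an integral of rank one kernels. By \eqref{e:triangle} its norm is at most $\int_r^\infty j_\mu(xt)^2(2x)^{-2}dx$, so it obeys the same bound. Hence so do $u$ and $v$. From \eqref{e:D}, \eqref{e:triangle} and the Cauchy--Schwarz inequality,
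\begin{equation}\label{e:Dbound}
\norm{D_f}_r\le C\int_0^\infty\frac{\abs{f'(t)}+t\abs{f''(t)}}{1+rt}\,dt\le\frac{C\norm f_*}{\sqrt r},
\end{equation}
as required.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{l:mean}]
Let $\rho(z)=\int_0^1j_\nu(zx)^2dx=B_{\chi_{[0,1]}}(z,z)$. The squared Hilbert--Schmidt norm of $\chi_{[0,R]}H_\nu\abs b^{1/2}$ equals $\int_0^\infty\abs{b(t)}R\rho(Rt)\,dt$, which is finite by \eqref{e:dom}. This proves the assertions about $\J_2$ and $\J_1$, and gives
\begin{equation}\label{e:tau}
\tau(R)=\int_0^\infty b(t)R\rho(Rt)\,dt .
\end{equation}

Put $g=J_\nu J_{\nu+1}$. By \eqref{e:b} we have $D_{\chi_{[0,1]}}(z,z)=g(z)$. So \eqref{e:shift}, with $f=\chi_{[0,1]}$ and $x=y=z$, reads
\[
\rho(z)-\frac1\pi=\frac{g(z)}2-\frac{2\nu+1}2\int_z^\infty\frac{g(s)}s\,ds=E'(z),
\]
where
\[
E(z)=\nu\int_z^\infty g(s)\,ds-\frac{2\nu+1}2\,z\int_z^\infty\frac{g(s)}s\,ds .
\]
Since $g$ is integrable at zero and $\int_0^\infty g=1/2$, we have $E(0+)=\nu/2$. By \eqref{e:asymp}, $g(s)=-\cos(2s-\pi\nu)/(\pi s)+O(s^{-2})$ at infinity, so $E(z)=O(1/z)$. In particular $E\in L_2(\R_+)$. Finally,
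\[
\tau(R)-R\hat b(0)=\int_0^\infty b(t)\,dE(Rt)=-\frac\nu2b(0)-\int_0^\infty b'(t)E(Rt)\,dt ,
\]
and the modulus of the last integral is at most $\norm{b'}_{L_2}\norm E_{L_2}/\sqrt R$.
\end{proof}

\section{Proof of Theorems~\ref{t:main} and~\ref{t:KS}}\label{s:proof}
\begin{proof}[Proof of Theorem~\ref{t:main}]
Put $\Pi=\chi_{[R,\infty)}$ and define on $L_2[R,\infty)$ the operators
\[
X=\Pi V_{b_+}\Pi,\qquad Y=\Pi V_{b_-}\Pi,\qquad K=\Pi(B_b-W_b)\Pi ,
\]
so that $\Pi B_b\Pi=X+Y+K$. The operators $V_{b_\pm}$ are convolutions with functions supported on $\R_\pm$. Hence $V_{b_+}\Pi=X\Pi$ and $\Pi V_{b_-}=Y\Pi$, and likewise for their exponentials. Therefore
\begin{equation}\label{e:WH}
\Pi W_{e^{b_-}}B_{e^{-b}}W_{e^{b_+}}\Pi=e^Y(\Pi B_{e^{-b}}\Pi)e^X,\qquad
\Pi W_{e^{-b}}\Pi=e^{-Y}e^{-X}.
\end{equation}

Since $V_{b_+}$ and $V_{b_-}$ commute, $[Y,X]=\Pi V_{b_+}\chi_{(-\infty,R)}V_{b_-}\Pi$. This is a product of two Hilbert--Schmidt operators, with kernels $\hat b(x-s)$ and $\hat b(s-y)$, where $s<R\le x,y$. As $\hat b$ is even,
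\[
\tr[Y,X]=\int_R^\infty\!\int_{-\infty}^R\hat b(x-s)^2\,ds\,dx=\int_0^\infty\lambda\hat b(\lambda)^2d\lambda .
\]

By Lemma~\ref{l:diff} we have $K\in\J_1$, so $\tr K$ is the limit of $\tr\chi_{[R,T]}K\chi_{[R,T]}$ as $T\to\infty$. The operator $\chi_{[R,T]}\mathcal F\abs b^{1/2}$ is Hilbert--Schmidt, so, as in \eqref{e:tau}, $\tr\chi_{[R,T]}W_b\chi_{[R,T]}=(T-R)\hat b(0)$. Lemma~\ref{l:mean} now gives
\[
\tau(R)+\tr K=\lim_{T\to\infty}\bigl(\tau(T)-(T-R)\hat b(0)\bigr)=R\hat b(0)-\frac\nu2b(0).
\]
The same lemma supplies the remaining hypotheses of Lemma~\ref{l:det} for $A=B_b$. In view of \eqref{e:WH}, the conclusion of Lemma~\ref{l:det} is exactly \eqref{e:main}.

For the estimate we may assume that $tb'$ is bounded. Put $f=e^{-b}-1\in L_1$. By \eqref{e:WH},
\[
Q_R(b)=\det\bigl(I+e^Y\Pi(B_f-W_f)\Pi e^X\bigr).
\]
The operators $e^X$ and $e^Y$ are compressions of $V_{e^{b_\pm}}$, so their norms are at most $e^{\normN{b_+}}$. From $f'=-b'e^{-b}$, $tf''=(tb'\cdot b'-tb'')e^{-b}$ and $\normN b\le2\normN{b_+}$ we get
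\[
\norm f_*\le e^{2\normN{b_+}}(1+\normN{tb'})\norm b_* .
\]
Thus \eqref{e:speed} follows from Lemma~\ref{l:diff} and \eqref{e:detbound}. The last assertion follows from \eqref{e:L}.
\end{proof}

\begin{remark}
For a fixed $b\in\mathcal B$ the proof gives a better rate. In this case $b'''\in L_2$, so $b''$ is bounded near zero. Hence $f=e^{-b}-1$ satisfies $f''\in L_1$ and $f'\in L_2\cap L_\infty$, and the integral in \eqref{e:Dbound} is $O(r^{-1}\ln r)$ as $r\to\infty$. By \eqref{e:reduce}, $Q_R(b)-1=O(R^{-1}\ln R)$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{t:KS}]
We follow \cite{G}. The process has intensity $\rho$. By \eqref{e:tau}, applied to $\abs b$ and to $b$, the sum $S_b^R$ converges absolutely almost surely and $\E S_b^R=\tau(R)$. For bounded compactly supported $h$, the definition of the process and the identity $\det(I+ST)=\det(I+TS)$ give
\[
\E\prod_x(1+h(x))=\det(I+hB_{\chi_{[0,1]}}\chi_{\supp h})=\det(I+\chi_{[0,1]}B_h\chi_{[0,1]}).
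\]
Take $h(x)=(e^{ikb(x/R)}-1)\chi_{[0,n]}(x)$ with real $k$, and let $n\to\infty$. On the left use bounded convergence, and on the right the inequality $\norm{\chi_{[0,1]}B_h\chi_{[0,1]}}_{\J_1}\le\int\abs h\rho$. After a dilation we obtain $\E e^{ikS_b^R}=\det(\chi_{[0,R]}B_{e^{ikb}}\chi_{[0,R]})$. By Theorem~\ref{t:main} and Lemma~\ref{l:mean}, the characteristic function of $S_b^R-\E S_b^R$ is
\[
\varphi(k)=e^{-k^2/2+ik\delta}Q_R(ikb),\qquad\delta\in\R,\quad\abs\delta\le CL(b)/\sqrt R .
\]

Let $a=1+4\normN{b_+}$ and $T=\ln R/(2a+2)$. For the symbol $ikb$ we may take $\varepsilon=CL(b)\abs ke^{a\abs k}/\sqrt R$, and this is at most $CL(b)$ when $\abs k\le T$. For such $k$, therefore,
\[
\abs{\varphi(k)-e^{-k^2/2}}\le\frac{C_b}{\sqrt R}\abs k\,e^{a\abs k-k^2/2}.
\]
By the smoothing inequality \cite[Section~XVI.3]{Feller}, the Kolmogorov--Smirnov distance is at most
\[
\frac1\pi\int_{-T}^T\frac{\abs{\varphi(k)-e^{-k^2/2}}}{\abs k}\,dk+\frac{24}{\pi\sqrt{2\pi}\,T}.
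\]
The first term is $O(R^{-1/2})$ and the second is $O(1/\ln R)$, with constants of the required form.
\end{proof}

\end{document}
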